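\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\Pr}{\mathop{\mathbf{Pr}}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\title{Approximation Schemes for Solution Portfolios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A portfolio is a list of $k$ solutions to a combinatorial problem, chosen before the weights of the elements are revealed and judged by the expected weight of its best member. Drygala, Lattanzi, Maggiori, Stouras, Svensson and Vassilvitskii asked whether good portfolios can be computed efficiently when the solution set is exponentially large. They gave a constant-factor approximation for maximization over a matroid with independent 0--1 weights.

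We give approximation schemes, with $k$ part of the input, for every problem that admits approximate Pareto sets. This includes shortest paths, spanning trees, matchings, knapsack and matroid intersection. The schemes cover maximization with arbitrary independent log-concave weights, and both minimization and maximization with independent weights that satisfy a moment and a regularity condition. They rest on a structural result: for any independent bounded weights, deleting elements at random and re-solving produces a polynomial-size pool that contains an optimal portfolio up to a small additive error. Some condition on the weights is necessary. For arbitrary independent weights, the best ratio achievable for maximization at this level of generality is $\Theta(\log k/\log\log k)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Many optimization problems are solved repeatedly with the same constraints and different weights. When the distribution of the weights is known, one can prepare a few solutions in advance and answer each new instance with the best of them. A commuter, for example, may keep $k$ routes and take whichever is fastest that day.

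Drygala et al.~\cite{DLM24} studied this task under the name \textsc{Portfolio Optimization}. They observed that the maximization objective is submodular, so that \emph{Greedy} gives a $(1-1/e)$-approximation if all solutions can be listed. They asked what is possible in polynomial time for problems such as shortest paths, spanning trees and knapsack, where the list is exponentially long. Their answer is a constant-factor approximation for matroids with independent Bernoulli weights. It samples elements and repairs the sample by contention resolution. This method loses a large constant, and it does not apply to routing or to minimization.

We show that for a broad class of problems and distributions, the exponential list can be replaced by a polynomial one at almost no loss.

\subsection{Our contributions}

Our only assumption on the combinatorial problem is that one can approximate its Pareto set for a constant number of linear objectives. The weights are independent, and running times are polynomial in the input size and $k$ for each fixed accuracy. Formal statements are in Section~\ref{sec:ideas}.

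\paragraph{A polynomial-size pool.} For arbitrary bounded weights, we compute a pool of solutions that contains a portfolio of size $k$ within a small additive error of the optimum. This holds for minimization and for maximization.

\paragraph{Approximation schemes.} From such pools we obtain $(1\pm\tau)$-approximations with exactly $k$ solutions. One scheme handles maximization with any log-concave weights, such as exponential, uniform or truncated normal ones. Here a portfolio can beat every single solution by a factor $\Omega(\log k)$, and we know of no earlier constant-factor guarantee for, say, matchings. A second scheme handles minimization as well. It applies to routing when each travel time is a free-flow time multiplied by an independent delay factor, the factors following a fixed law with essential infimum $1$ and finite variance. To our knowledge these are the first approximation schemes for portfolios of paths or matchings with unbounded $k$.

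\paragraph{The limit of general reductions.} For arbitrary independent weights we give an $O(\log k/\log\log k)$-approximation for maximization and a matching oracle lower bound. The lower bound uses Bernoulli weights with very small success probabilities. Our schemes do not improve on \cite{DLM24} for such weights, and the lower bound shows that their constant factor cannot be recovered from Pareto sets alone.

\subsection{Related work}

Three lines of work are relevant. The first concerns portfolios themselves, where \cite{DLM24} is closest to this paper. For an explicit list of scenarios the problem is a segmentation problem in the sense of Kleinberg, Papadimitriou and Raghavan~\cite{KPR04}. They gave an approximation scheme for cardinality constraints under a density assumption, with running time exponential in $k$. In operations research the model is called stochastic $K$-adaptability, and work there has focused on complexity and exact methods~\cite{BP19,MMP22}. Kurtz~\cite{Kur21} gives approximation algorithms for the robust version.

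The second concerns a single solution with a nonlinear stochastic objective. Approximation schemes are known for expected utilities~\cite{LD11,LY13}, for the expected largest weight~\cite{CHL16,MNPR20} and for the expected sum of the largest weights~\cite{Liu26}. We take from this literature the idea of guessing the large elements and describing the others by a few additive statistics. Our statistics are logarithmic moment generating functions, like the effective bandwidths of~\cite{KRT00}. Such statistics describe the distribution of one solution. The additional difficulty in a portfolio is the dependence among $k$ overlapping solutions.

The third concerns random restrictions. Deleting edges at random and re-solving is a standard device for replacement paths and fault-tolerant spanners~\cite{WY13,DK11}. The property of random deletion that we use is a weighted form of the spreadness that appears in work on sunflowers~\cite{ALWZ21}.

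\section{Problem statement and preliminaries}

\subsection{Portfolio Optimization}

Let $E$ be a ground set of size $n$, and let $\I\subseteq2^E$ be a nonempty, implicitly given family of feasible solutions. The weights $X_e\ge0$ are independent, with means $\mu_e$. We write $x(S)=\sum_{e\in S}x_e$ and $a_+=\max\{a,0\}$. The task is to choose $S_1,\dots,S_k\in\I$ that maximize $\E\max_iX(S_i)$, or that minimize $\E\min_iX(S_i)$. The optimum is $\OPT$. To treat both versions together, put $\sigma=1$ for maximization and $\sigma=-1$ for minimization, and let
\[
Z=\sigma X,\qquad \val(S_1,\dots,S_k)=\E\max_i Z(S_i).
\]

\begin{definition}
The family $\I$ has a \emph{Pareto oracle} if the following can be done in polynomial time for all fixed $d$ and $\gamma>0$. Given nonnegative vectors $w_1,\dots,w_d$, list feasible solutions so that for every $S\in\I$ some listed $T$ satisfies $w_j(T)\ge(1-\gamma)w_j(S)$ for all $j$ (maximization), or $w_j(T)\le(1+\gamma)w_j(S)$ for all $j$ (minimization). The oracle may be randomized.
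\end{definition}

This is the notion of Papadimitriou and Yannakakis~\cite{PY00}. Such oracles are known for shortest paths, spanning trees and matchings~\cite{PY00}, knapsack~\cite{EKP02}, minimum-weight matroid bases~\cite{GRSZ14}, and maximum-weight independent sets of one or two matroids~\cite{CVZ11}.

\subsection{Classes of weights}

A weight is \emph{log-concave} if it has a log-concave density or is a positive constant. We also use two conditions that allow discrete laws and, for costs, heavy tails.

\begin{definition}
Fix $\kappa\ge1$ and a function $p:(0,1)\to(0,1]$.
\begin{itemize}
\item In maximization, the weights are \emph{$\kappa$-moderate} if there are $\omega_e>0$ with $X_e\le\omega_e$ and $\mu_e\ge\omega_e/\kappa$. They are also \emph{$p$-regular} if $\Pr[X_e\ge(1-x)\omega_e]\ge p(x)$ for all $e,x$.
\item In minimization, the weights are \emph{$\kappa$-moderate} if there are $\ell_e>0$ with $X_e\ge\ell_e$ and $\E X_e^2\le\kappa^2\ell_e^2$. They are also \emph{$p$-regular} if $\Pr[X_e\le(1+x)\ell_e]\ge p(x)$ for all $e,x$.
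\end{itemize}
\end{definition}

Our schemes receive the numbers $\omega_e$, $\ell_e$ or, for log-concave weights, $\mu_e$. Beyond these, they need only samples of $X$.

\subsection{Preliminaries}

We use the following classical results for a vector $X$ with independent coordinates.

\begin{enumerate}[(F1)]
\item \emph{Harris's inequality}~\cite{Har60}. An increasing event and a decreasing event are nonpositively correlated.
\item \emph{Talagrand's inequality}~\cite{Tal95}. Let $d(x,A)^2$ be the minimum of $\sum_e\nu\{y:y_e\ne x_e\}^2$ over finitely supported probability measures $\nu$ on $A$. Then $\E e^{d(X,A)^2/4}\le1/\Pr[X\in A]$.
\item \emph{The Efron--Stein inequality}~\cite{BLM13}. If $X^{(e)}$ is $X$ with coordinate $e$ resampled, then $\mathrm{Var}f(X)\le\E\sum_e(f(X)-f(X^{(e)}))_+^2$.
\item \emph{Log-concavity}~\cite{Pre73,Bor74}. Suppose the coordinates are log-concave. For nonempty convex sets $G,H$ and $s\in(0,1)$,
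\[
\Pr[X\in(1-s)G+sH]\ge\Pr[X\in G]^{1-s}\Pr[X\in H]^s.
\]
Each coordinate stays log-concave after conditioning on a convex set of positive probability. Every seminorm satisfies $\E\|X\|^2\le C_0(\E\|X\|)^2$ for an absolute constant $C_0$. We apply this to $\|x\|=\max_i\sum_{e\in S_i}|x_e|$.
\item A nonnegative log-concave variable $Y$ of mean $m$ is smaller in the convex order than an exponential variable of mean $m$~\cite{SS07}. In particular, $\E(Y-x)_+\le me^{-x/m}$ for $x\ge0$, and $\E e^{Y/(2m)}\le2$.
\end{enumerate}

\section{Overview of our Techniques}

\subsection{Natural approaches that fail}

A step of Greedy maximizes $\E(Z(S)-M)_+$, where $M$ is the best weight in the current portfolio. This is a convex function of the indicator vector of $S$, and it depends on how $S$ meets each of up to $k$ earlier solutions. An oracle for a constant number of linear objectives does not see these intersections.

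One might instead sample scenarios, solve each one, and run Greedy on the results. These solutions overfit. Suppose that one solution has deterministic value $0.9r$, and that the others are all $r$-subsets of $4r$ fair Bernoulli elements. With overwhelming probability the optimum of a scenario is a subset of value $r$. On a fresh scenario, the best of polynomially many such subsets has value only $(1/2+o(1))r$.

\subsection{Main ideas}\label{sec:ideas}

\paragraph{Deleting elements at random.} Suppose $X_e\le\omega_e$, and let $S$ be a member of the optimal portfolio with $\omega(S)\le1$. We keep each element with probability $e^{-\lambda\omega_e}$, where $\lambda$ is a large multiple of $\log k$. All of $S$ survives with probability at least $e^{-\lambda}$, so this happens in one of polynomially many trials. In that trial the oracle finds a surviving solution $T$ whose weight is distributed about as favorably as that of $S$.

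\paragraph{Replacing one solution at a time.} The set $T$ need not resemble $S$, and we cannot control which solution the oracle returns. However, the new part $T\setminus S$ lies in a sparse random set. Talagrand's inequality then shows that its weight is almost as useful as an independent copy of that weight. Harris's inequality shows that independence from the rest of the portfolio only helps. So $T$ can replace $S$ if we add a small bonus to its weight. The bonuses go to different solutions inside one maximum, so they do not accumulate over the $k$ replacements.

\paragraph{Selecting from the pool.} For small $k$ we search the pool exhaustively. For large $k$ we show that Greedy is nearly optimal when the weights are log-concave or regular.

\medskip
In the next two theorems the algorithms are randomized and succeed with probability at least $2/3$. Their running time is polynomial in the input size and $k$ when $\tau\in(0,1/2)$, $\kappa$ and $p$ are fixed. The exponents are large, and we have not tried to optimize them.

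\begin{theorem}[Pool]\label{thm:pool}
Let $\I$ have a Pareto oracle, for minimization or maximization, and let $X_e\in[0,\omega_e]$ be independent, with $\omega_e>0$. Given $k$ and $W>0$, one can compute in polynomial time a pool $\mathcal P\subseteq\I$ with the following guarantee. For any fixed $S_1,\dots,S_k\in\I$ with $\omega(S_i)\le W$, with probability at least $0.9$ there are $T_1,\dots,T_k\in\mathcal P$ such that
\[
\val(T_1,\dots,T_k)\ge\val(S_1,\dots,S_k)-\tau W.
\]
\end{theorem}

\begin{theorem}[Approximation schemes]\label{thm:main}
Let $\I$ have a Pareto oracle and let the weights be independent. One can compute in polynomial time $k$ solutions whose objective is within a factor $1\pm\tau$ of $\OPT$ in each of these settings:
\begin{enumerate}[(a)]
\item maximization with log-concave weights;
\item minimization or maximization with $\kappa$-moderate, $p$-regular weights.
\end{enumerate}
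If the weights are only $\kappa$-moderate, one can reach $(1\pm\tau)\OPT$ with $O(k\log(\kappa/\tau))$ solutions and, in maximization, $(1-1/e-\tau)\OPT$ with $k$ solutions.
\end{theorem}

\begin{theorem}[Arbitrary weights]\label{thm:hard}
Consider maximization with explicitly given, finitely supported, independent weights and $k\ge16$.
\begin{enumerate}[(a)]
\item Given a Pareto oracle, one can compute in polynomial time a portfolio of value $\Omega(\log\log k/\log k)\cdot\OPT$.
\item Fix $c$ and $d$. Suppose an algorithm accesses $\I$ only through $n^c$ calls to a Pareto oracle with $d$ objectives, and outputs at most $n^c$ feasible solutions. Then on arbitrarily large instances with $k=n$ and i.i.d.\ Bernoulli weights, its expected value is $O(\log\log k/\log k)\cdot\OPT$.
\end{enumerate}
\end{theorem}

\section{Warm-up: Selecting from an explicit pool}\label{sec:select}

Suppose that a pool $\mathcal P$ is given and that $Z(S)\ge b$ for all $S\in\mathcal P$. With $\val(\emptyset)=b$, the function $\val$ is monotone and submodular. By~\cite{NWF78}, for every portfolio $\mathcal T$ of at most $j$ pool members, $k'$ steps of Greedy reach value at least
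\begin{equation}\label{eq:greedy}
\val(\mathcal T)-e^{-k'/j}\,(\val(\mathcal T)-b).
\end{equation}
Values are estimated from samples. Under the normalizations below all variances are $O(1)$, by boundedness or by (F4). So polynomially many samples give any inverse-polynomial accuracy, and we absorb these errors in the $O(\cdot)$ terms.

\begin{lemma}\label{lem:select-lc}
In maximization with log-concave weights, one can find $k$ members of $\mathcal P$ whose value is within $O(\tau)\OPT$ of the best $k$ members, in time polynomial in $n$, $k$ and $|\mathcal P|$.
\end{lemma}

\begin{proof}
Normalize $\OPT=1$. If $k$ is below a constant $k_0(\tau)$, search exhaustively. Otherwise run $k$ steps of Greedy, and let $M(x)$ be the largest weight among the chosen solutions in scenario $x$. Some step gains at most $1/k$. By submodularity, and allowing for estimation errors,
\begin{equation}\label{eq:marginal}
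\E(X(S)-M)_+\le2/k\qquad\text{for all }S\in\mathcal P.
\end{equation}
Let $T_1,\dots,T_k$ be the best portfolio in $\mathcal P$ and let $M^*=\max_iX(T_i)$. Fix $t\in[0,1/\tau]$, put $s=\tau^2/2$, and define the convex sets
\[
H=\{x\ge0:M(x)\le t\},\qquad G_i=\{x\in H:x(T_i)\ge t+2\tau\}.
\]
Every $x\in(1-s)G_i+sH$ lies in $H$ and has $x(T_i)\ge(1-s)(t+2\tau)\ge t+\tau$. By \eqref{eq:marginal}, this set has probability at most $2/(\tau k)$. If $\Pr[H]\ge\tau^2$, then (F4) gives
\[
\Pr[G_i]\le\bigl(2/(\tau^3k)\bigr)^{1/(1-s)}\le\tau^2/k
\]
for $k\ge k_0(\tau)$. So whether or not $\Pr[H]\ge\tau^2$, we have $\Pr[M\le t\le M^*-2\tau]\le\tau^2$. Integrating over $t$ and using (F4),
\[
\E(M^*-2\tau-M)_+\le\tau+\E(M^*-1/\tau)_+\le\tau+\tau\E(M^*)^2\le(1+C_0)\tau.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:select-reg}
Fix $\eps\le1/8$ and $p_0>0$. Suppose that $X_e\in[0,\omega_e]$, that $\omega(S)\le1$ for all $S\in\mathcal P$, and that there are $u_e$ with $Z_e\le u_e$ and $\Pr[Z_e\ge u_e-\eps\omega_e]\ge p_0$. Then one can find in polynomial time $k$ members of $\mathcal P$ whose value is within $O(\eps)$ of the best $k$ members.
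\end{lemma}

\begin{proof}
We show that any $S_1,\dots,S_k\in\mathcal P$ include at most $\eps k+N$ solutions that lose at most $7\eps$ in value, where $N=N(\eps,p_0)$. This suffices. If $k<N/\eps$ we search exhaustively. Otherwise, by \eqref{eq:greedy}, $k$ steps of Greedy come within $e^{-1/(2\eps)}\le\eps$ of the smaller portfolio.

Let $H=\{e:\omega_e>\eps^4\}$. For $I\subseteq[k]$ put
\[
f_I=\max_{i\in I}Z(S_i),\qquad g_I=\max_{i\in I}\E[Z(S_i)\mid Z_H],
\]
and write $f,g$ when $I=[k]$. Each $S_i$ has at most $\eps^{-4}$ elements in $H$. By Lemma~\ref{lem:sparsify} with $\beta=\eps$, there is a set $I_0$ of constant size with $\E(g-g_{I_0})\le2\eps$. Let $I_1$ be a uniformly random set of $\lceil\eps k\rceil$ indices.

Condition on $Z_H$. Let $q_i$ be the conditional probability that $i$ is the first index attaining $f$. Resampling an element can decrease $f_I$ only if the element belongs to the maximizing set. So (F3) bounds the conditional variance of every $f_I$ by $\max_i\sum_{e\in S_i\setminus H}\omega_e^2\le\eps^4$. Thus $f-f_I$ has standard deviation at most $2\eps^2$. It vanishes with probability at least $q(I)$, and therefore
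\begin{equation}\label{eq:thin}
\E[f-f_I\mid Z_H]\le2\eps^2/\sqrt{q(I)}.
\end{equation}

If some $q_i\ge\eps^2$, then \eqref{eq:thin} with $I=\{i\}$ gives $\E[f\mid Z_H]\le g+2\eps$. Since $\E[f_{I_0}\mid Z_H]\ge g_{I_0}$, the conditional loss of $I_0$ is at most $2\eps+g-g_{I_0}$.

Otherwise $q(I_1)$ has some mean $\alpha\ge\eps$ and variance at most $\alpha\sum_iq_i^2\le\alpha\eps^2$. By Chebyshev's inequality, $q(I_1)\ge\eps/2$ except with probability $4\eps$. By \eqref{eq:thin}, the expected conditional loss of $I_1$ is at most $4\eps+\sqrt8\,\eps^{3/2}\le5\eps$.

Averaging over $Z_H$, some choice of $I_0\cup I_1$ loses at most $5\eps+\E(g-g_{I_0})\le7\eps$.
\end{proof}

\section{Approximation schemes for all problems with a Pareto oracle}

Fix $\eps\le1/8$ with $1/\eps$ an integer, and set
\[
\eta=\frac{\eps^2}{40k},\qquad L=\Bigl\lceil\ln\frac1\eta\Bigr\rceil,\qquad
\lambda=\frac{500L}{\eps^3},\qquad\gamma=\frac\eps8,\qquad
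\Gamma=\Bigl\{0,\frac1\eps,\frac2\eps,\dots,\frac L\eps\Bigr\}.
\]
Both $e^L$ and $e^\lambda$ are polynomial in $k$.

To handle unbounded weights we use random \emph{caps} $\xi_e\ge0$, where a cap of zero stands for deletion. For $A\subseteq E$ define
\[
Z^\xi_e=\sigma\min\{X_e,\xi_e\},\qquad
c_\theta(A)=\frac1\theta\ln\E e^{\theta Z^\xi(A)},\qquad c_0(A)=\E Z^\xi(A),
\]
where the expectations are over $X$ with $\xi$ fixed. The quantity $c_\theta(A)$ is additive in $A$ and nondecreasing in $\theta$, and $\sigma c_\theta(e)\in[0,\xi_e]$.

A distribution $\pi$ over caps is \emph{admissible} if its coordinates are independent and finitely supported, and $\E e^{\lambda\xi_e}\le3$ for all $e$. In minimization we also require that every positive value of $\xi_e$ is an upper bound on $X_e$.

\subsection{Description of the algorithm}

The pool is the union of the outputs of independent runs of Algorithm~\ref{alg:trial}.

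\begin{algorithm}[h]
\caption{One trial}\label{alg:trial}
\begin{algorithmic}
\State Draw $\xi\sim\pi$ and let $U=\{e:0<\xi_e\le\eps^2\}$
\State For $e\in U$, $\theta\in\Gamma$, find a multiple $v_e(\theta)\in[0,1]$ of $\gamma$ within $\gamma$ of $|c_\theta(e)|/\xi_e$
\For{all $\Theta\subseteq\Gamma$ with $|\Theta|\le5/\eps$ and all $B\subseteq\{e:\xi_e>\eps^2\}$ with $|B|\le\eps^{-2}$}
  \State Partition $U$ into classes according to $(v_e(\theta))_{\theta\in\Theta}$
  \State Create the objective $\xi(T\cap K)$ for each class $K$
  \State In maximization, add the objective $|T\cap\{b\}|$ for each $b\in B$
  \State In minimization, add the objective $|T\setminus(U\cup B)|$
  \State Call the Pareto oracle with accuracy $\gamma$ and output its list
\EndFor
\end{algorithmic}
\end{algorithm}

A trial makes at most $2^{L+1}(n+1)^{1/\eps^2}$ calls, and the number of objectives in a call depends only on $\eps$. The numbers $v_e(\theta)$ can be found from polynomially many samples. Indeed $\theta\xi_e\le\eps L$, so a uniform error $\Delta$ in the distribution function of $X_e$ changes $c_\theta(e)/\xi_e$ by at most $\Delta e^{\eps L}$. Repetition makes it arbitrarily unlikely that any estimate or oracle call fails. We therefore analyze the process in which failed answers are replaced by correct ones.

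\begin{proposition}\label{prop:pool}
Let $\pi$ be admissible and let $S_1,\dots,S_k\in\I$. For each $i$, let $\xi^i$ be positive caps on $S_i$ with $\xi^i(S_i)\le1$ and $\Pr_{\xi\sim\pi}[\xi=\xi^i\text{ on }S_i]\ge q$. After $O(k\log(2k)/(q\eps))$ trials, with probability at least $0.95$ the pool contains $k$ solutions of value at least
\[
\E\max_iZ^{\xi^i}(S_i)-8\eps.
\]
\end{proposition}

We prove the proposition in the next two subsections and derive Theorems~\ref{thm:pool} and~\ref{thm:main} in Section~\ref{sec:final}.

\subsection{Substitutes}

Fix $S\in\I$ and positive caps on $S$ of total at most $1$. Call a trial \emph{planted} if it draws these caps on $S$.

\begin{lemma}\label{lem:substitute}
In a planted trial, one can choose an output solution $\widehat T$ and a set $T\subseteq E$ with $Z(\widehat T)\ge Z^\xi(T)$ in every scenario, such that $R=T\setminus S$ and $D=S\setminus T$ satisfy:
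\begin{enumerate}[(i)]
\item $R\cup D\subseteq U$ and $\xi(R)\le2$;
\item $c_\theta(R)\ge c_\theta(D)-\eps$ for all $\theta\in[0,L/\eps]$;
\item $\E e^{\lambda\xi(R\cap J)}\le3^{|J|}$ for every fixed $J\subseteq E$, the expectation being over the planted trial.
\end{enumerate}
\end{lemma}

We call $T$ the \emph{substitute} for $S$. It is used only in the analysis and need not be feasible.

\begin{proof}
Property (iii) holds for any choice of $R\subseteq E\setminus S$, since the caps outside $S$ remain independent with their original laws.

Let $B=\{e\in S:\xi_e>\eps^2\}$ and $S^\circ=S\setminus B\subseteq U$. We first choose $\Theta$. The second derivative of $\psi(\theta)=\theta c_\theta(S^\circ)$ is the variance of $Z^\xi(S^\circ)$ under an exponentially tilted product measure, so it is at most $\sum_{e\in S^\circ}\xi_e^2/4\le\eps^2/4$. As $c_\theta(S^\circ)=\int_0^1\psi'(u\theta)\,du$, the function $c_\theta(S^\circ)$ grows by at most $\eps/8$ between consecutive points of $\Gamma$. Its total growth is at most $1$. For each interval $[j\eps/4,(j+1)\eps/4)$, put into $\Theta$ the least $\theta\in\Gamma$, if any, for which $c_\theta(S^\circ)-c_0(S^\circ)$ lies in that interval. Then $|\Theta|\le5/\eps$, and
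\begin{equation}\label{eq:grid}
\text{each $\theta\in[0,L/\eps]$ has a $\theta'\in\Theta$ with $\theta'\le\theta$ and } c_\theta(S^\circ)-c_{\theta'}(S^\circ)\le3\eps/8.
\end{equation}

In the call for $(\Theta,B)$, let $\widehat T$ be a listed solution that matches $S$. Put $D=S^\circ\setminus\widehat T$ and $\widehat R=(\widehat T\cap U)\setminus S$. Cancelling the common elements, every class $K$ satisfies
\begin{equation}\label{eq:class}
\sigma\bigl(\xi(\widehat R\cap K)-\xi(D\cap K)\bigr)\ge-\gamma\,\xi(S\cap K).
\end{equation}
Let $v_K(\theta)$ be the common value of $v_e(\theta)$ on $K$. For $\theta\in\Theta$ and $y\in[0,1]^U$,
\begin{equation}\label{eq:profile}
\Bigl|\sum_ey_e|c_\theta(e)|-\sum_Kv_K(\theta)\sum_{e\in K}y_e\xi_e\Bigr|\le\gamma\sum_ey_e\xi_e.
\end{equation}
We will choose $R\subseteq\widehat R$ and set $T=(S\setminus D)\cup R$.

\emph{Minimization.} The last objective forces $\widehat T\subseteq U\cup B$. Take $R=\widehat R$, so that $T=\widehat T\cup B$. Positive caps are upper bounds, so $Z(\widehat T)=Z^\xi(\widehat T)\ge Z^\xi(T)$. By \eqref{eq:class}, $\xi(R)\le1+\gamma$. By \eqref{eq:class} and \eqref{eq:profile}, $|c_\theta(R)|\le|c_\theta(D)|+4\gamma$ for $\theta\in\Theta$.

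\emph{Maximization.} The added objectives force $B\subseteq\widehat T$. Hence $T\subseteq\widehat T$ and $Z(\widehat T)\ge Z^\xi(T)$. For $e\in\widehat R\cap K$ put $y_e=\min\{1,\xi(D\cap K)/\xi(\widehat R\cap K)\}$. By \eqref{eq:class} and \eqref{eq:profile}, $y$ lies in the polytope
\[
y\in[0,1]^{\widehat R},\qquad\sum_ey_e\xi_e\le1,\qquad\sum_ey_ec_\theta(e)\ge c_\theta(D)-3\gamma\quad(\theta\in\Theta).
\]
Let $R$ be the support of a vertex of this polytope. A vertex has at most $|\Theta|+1$ fractional coordinates, so $\xi(R)\le1+(5/\eps+1)\eps^2\le2$.

In both cases (i) holds and $c_{\theta'}(R)\ge c_{\theta'}(D)-\eps/2$ for $\theta'\in\Theta$. Since $D\subseteq S^\circ$, the bound in \eqref{eq:grid} also holds for $D$. Thus $c_\theta(R)\ge c_{\theta'}(R)\ge c_\theta(D)-7\eps/8$, which gives (ii).
\end{proof}

\subsection{Analysis}

The central lemma says that in almost every fixed scenario, the randomness of $R$ is as useful as drawing fresh weights for $R$.

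\begin{lemma}[Decoupling]\label{lem:decouple}
Let $(R,\xi,a)$ be a finitely supported random triple, independent of $X$, with $a$ real. Suppose that $\xi(R)\le2$ always and that property (iii) holds. For a scenario $x$, write $z_x=\sigma\sum_{e\in R}\min\{x_e,\xi_e\}$ and
\[
g(x)=\E_{R,\xi,a}(z_x-a)_+,\qquad g^+(x)=\E_{R,\xi,a}(z_x+\eps-a)_+,\qquad \bar g=\E g(X).
\]
Then $\Pr[g^+(X)<\bar g-3\eta]\le\eta$.
\end{lemma}

\begin{proof}
Suppose that $A=\{y:g^+(y)<\bar g-3\eta\}$ has probability greater than $\eta$. Any two values of $g$ differ by at most $2$, so
\[
\Pr[g(X)\ge\bar g-\eta]\ge\frac{\eta}{2+\eta}\ge\frac\eta3.
\]
By (F2) and Markov's inequality, $\Pr[d(X,A)^2>12L]<e^{-3L}/\eta\le\eta/3$. So there are a scenario $x$ with $g(x)\ge\bar g-\eta$ and a measure $\nu$ on $A$ such that the numbers $\delta_e=\nu\{y:y_e\ne x_e\}$ satisfy $\sum_e\delta_e^2\le12L$.

The set $J=\{e:\delta_e>\eps/4\}$ has at most $192L/\eps^2$ elements, and it does not depend on the outcome of $(R,\xi,a)$. By (iii),
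\[
\Pr[\xi(R\cap J)>\eps/2]\le3^{192L/\eps^2}e^{-250L/\eps^2}\le\eta.
\]
For every outcome of $(R,\xi,a)$,
\[
z_x-\E_{y\sim\nu}z_y\le\sum_{e\in R}\xi_e\delta_e\le\eps/2+\xi(R\cap J).
\]
The left side is therefore at most $\eps$ except with probability $\eta$, and it is always at most $2$. By Jensen's inequality,
\[
\E_{y\sim\nu}g^+(y)\ge\E_{R,\xi,a}\Bigl(\E_{y\sim\nu}z_y+\eps-a\Bigr)_+\ge g(x)-2\eta\ge\bar g-3\eta.
\]
This is impossible, because $\nu$ is supported on $A$.
\end{proof}

\begin{lemma}[Replacement]\label{lem:replace}
Let $M$ be a fixed nondecreasing function of $Z$ with values in $[-3,4]$. Let $T$ be the substitute for $S$ in a planted trial independent of $X$. Then
\[
\E\max\{M,\,Z^\xi(T)+6\eps\}\ge\E\max\{M,\,Z^\xi(S)\}-\eps/k.
\]
\end{lemma}

\begin{proof}
Write $Y=Z^\xi$, and let $Y'$ be formed with the same caps from an independent copy of $X$. Put $C=S\cap T$ and $m=\eps\lfloor M/\eps\rfloor$. We prove three inequalities:
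\begin{align*}
\E(Y(S)-M)_+&\le\E(Y(C)+Y'(D)-M)_+ &&\text{(Step 1)}\\
&\le\E(Y(C)+Y'(R)+4\eps-m)_++\eta &&\text{(Step 2)}\\
&\le\E(Y(C)+Y(R)+5\eps-m)_++4\eta+16\eta/\eps. &&\text{(Step 3)}
\end{align*}
They imply the lemma, since $5\eps-m\le6\eps-M$ and $4\eta+16\eta/\eps\le\eps/k$.

\emph{Step 1.} This extends the observation in \cite{DLM24} that independent copies of shared elements can only help. Condition on the trial and on the weights outside $D$. For each $t$, the event $Y(S)\ge t$ is increasing in $Z_D$ and the event $M<t$ is decreasing. By (F1),
\[
\Pr[M<t\le Y(S)]\le\Pr[M<t\le Y(C)+Y'(D)].
\]
Now integrate over $t$.

\emph{Step 2.} Condition on the trial and on $X$. By (i) and (ii), Lemma~\ref{lem:mgf} applies to $Y'(R)$ and $Y'(D)$. Use it with $a=M-Y(C)$, and then use $m\le M$.

\emph{Step 3.} Condition on the weights in $S$. There are at most $8/\eps$ possible values $m_0$ of $m$. For each, apply Lemma~\ref{lem:decouple} to the weights outside $S$, with $a=m_0-Y(C)-4\eps$. Except on a set of scenarios of probability $8\eta/\eps$, we get simultaneously for all $m_0$ that
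\[
\E_{T,\xi}(Y(C)+Y(R)+5\eps-m_0)_+\ge\E_{T,\xi,Y'}(Y(C)+Y'(R)+4\eps-m_0)_+-3\eta.
\]
In particular this holds for the value $m_0=m$ of the scenario itself. In the exceptional scenarios the right side exceeds the left by at most $2$. Averaging gives Step~3.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pool}]
Take $k$ independent trials, the $i$-th planted for $(S_i,\xi^i)$. Let $V_i$ be the capped weight of the substitute in trial $i$, under the caps of that trial. For $0\le j\le k$ define
\[
\Phi_j=\E\max\Bigl(\{V_i+6\eps:i\le j\}\cup\{Z^{\xi^i}(S_i):i>j\}\Bigr).
\]
Condition on the first $j-1$ trials. Apply Lemma~\ref{lem:replace} with $M$ the maximum of $-3$ and all terms other than the $j$-th. This gives $\Phi_j\ge\Phi_{j-1}-\eps/k$. So $V=\E_X\max_iV_i$, viewed as a function of the trials, has mean at least $\Phi_0-7\eps$. Since $V\le3$ and $\Phi_0\ge-1$,
\[
\Pr[V\ge\Phi_0-8\eps]\ge\frac{\eps}{4+8\eps}\ge\frac\eps5.
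\]
By Lemma~\ref{lem:substitute}, the corresponding output solutions $\widehat T_1,\dots,\widehat T_k$ have value at least $V$.

Now take $k$ batches of $\lceil\ln(2k)/q\rceil$ ordinary trials. With probability at least $1/2$, batch $i$ contains a trial planted for $(S_i,\xi^i)$ for every $i$. Given this, the first such trials of the batches are independent planted trials. The experiment thus succeeds with probability at least $\eps/10$, and $O(1/\eps)$ repetitions suffice.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:pool}]
Rescale so that $W=1$ and take $\eps\le\tau/8$. Let $\xi_e=\omega_e$ with probability $e^{-\lambda\omega_e}$, and $\xi_e=0$ otherwise. This distribution is admissible. Apply Proposition~\ref{prop:pool} with $\xi^i=\omega$ and $q=e^{-\lambda}$.
\end{proof}

For Theorem~\ref{thm:main} it is enough to achieve error $O(\tau)\OPT$, and we may assume that $1/\tau\ge8$ is an integer.

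\subsubsection{Case 1: Moderate weights}

We first reduce to bounded weights and find $W\le2(\kappa^2/\tau)^2\,\OPT$ such that only solutions with $\omega(S)\le W$ matter.

In maximization, let $S_0$ maximize $\omega(S)$ within a factor $2$, and put $W=2\omega(S_0)$. Then $\omega(S)\le W$ for all $S\in\I$, and $W\le2\kappa\,\OPT$.

In minimization, let $\Lambda=\kappa^2/\tau$, $\omega_e=\Lambda\ell_e$ and $\bar X_e=\min\{X_e,\omega_e\}$. Note that $\E(X_e-\bar X_e)\le\E X_e^2/\omega_e\le\tau\ell_e$. Given any portfolio, let $Q$ be its first member of least $\bar X$-weight. The event $e\in Q$ is decreasing in $X_e$, while $X_e-\bar X_e$ is increasing in $X_e$. Conditioning on the other weights, we obtain
\[
\E[X(Q)-\bar X(Q)]\le\sum_e\tau\ell_e\Pr[e\in Q]\le\tau\E\bar X(Q).
\]
Replacing $X$ by $\bar X$ thus changes the cost of every portfolio by a factor of at most $1+\tau$, and we work with $\bar X$. Let $S_0$ minimize $\ell(S)$ within a factor $2$, and put $W=\Lambda^2\ell(S_0)\le2\Lambda^2\OPT$. If $S_0$ is empty it is optimal, so assume $W>0$. A solution with $\omega(S)>W$ has $\bar X(S)\ge\ell(S)>\omega(S_0)\ge\bar X(S_0)$. We may replace it by $S_0$, both in the optimal portfolio and in the pool.

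In both versions, rescale so that $W=1$ and take a constant $\eps\le\tau^3/(2\kappa^4)$, so that $\eps\le\tau\,\OPT$. Theorem~\ref{thm:pool} gives a pool containing $k$ solutions within $\eps$ of the optimum. If the weights are $p$-regular, apply Lemma~\ref{lem:select-reg} with $p_0=p(\eps)$, taking $u_e=\omega_e$ in maximization and $u_e=-\ell_e$ in minimization. This proves part~(b). Without regularity, use \eqref{eq:greedy} with $k'=\lceil k\ln(1/\eps)\rceil$, or, in maximization, with $k'=k$ and $b=0$. This proves the last sentence of the theorem.

\subsubsection{Case 2: Log-concave weights}

Here the right cap for an element depends on the solution in which it is used. We choose it according to the mean of the element in the scenarios where that solution wins, and let $\pi$ guess it.

Put $\eps=\tau^3$. If $S_0$ maximizes $\mu(S)$ within a factor $2$, then $\mu(S_0)\le\OPT\le2k\mu(S_0)$. By trying $O(\log(2k))$ scales and merging the pools, we may assume that $\tau^2/12\le\OPT\le\tau^2/6$. In particular $\eps\le12\tau\,\OPT$. For $0\le j\le L$ let $x_{e,j}=2^{j+2}\mu_e/\tau$, and define $\pi$ by
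\[
\Pr[\xi_e=x_{e,0}]=e^{-\lambda x_{e,0}},\qquad
\Pr[\xi_e=x_{e,j}]=2^{-j}\min\{1,\lambda\mu_e\}\,e^{-\lambda x_{e,j}}\quad(j\ge1).
\]
These probabilities sum to at most $(1+\lambda\mu_e)e^{-\lambda\mu_e}\le1$, and we put the remaining mass on $0$. Then $\E e^{\lambda\xi_e}\le3$, so $\pi$ is admissible.

Let $S_1,\dots,S_k$ be optimal. Let $G_i$ be the convex set of scenarios in which $S_i$ is the first solution of largest weight. Put $q_i=\Pr[G_i]$ and, when $q_i>0$, $h_i=\E[X(S_i)\mid G_i]$. Then $\sum_iq_ih_i=\OPT$, and $\sum_iq_ih_i^2\le C_0\OPT^2$ by (F4). Call $i$ \emph{good} if $q_i\ge\tau^2/k$ and $h_i\le\OPT/\tau$. Indices that fail the second condition contribute at most $C_0\tau\,\OPT$ to $\sum_iq_ih_i$. Those that fail the first contribute at most $\sqrt{C_0}\,\tau\,\OPT$, by Cauchy--Schwarz.

Fix a good $i$. Let $m_e=\E[X_e\mid G_i]$ and $A=\{e\in S_i:m_e>4\mu_e\}$. By Jensen's inequality and (F5),
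\[
q_i\exp\Bigl(\sum_{e\in A}\frac{m_e}{2\mu_e}\Bigr)\le\E\exp\Bigl(\sum_{e\in A}\frac{X_e}{2\mu_e}\Bigr)\le2^{|A|}.
\]
Since $m_e/(4\mu_e)>1>\ln2$ on $A$, it follows that
\begin{equation}\label{eq:entropy}
|A|\le\sum_{e\in A}\frac{m_e}{4\mu_e}\le\ln\frac1{q_i}\le L.
\end{equation}
Let $A'=\{e\in A:m_e>\eps/L\}$. For $e\in A'$ let $j_e\ge1$ be the least integer with $2^{j_e+2}\mu_e\ge m_e$. For the other elements of $S_i$ let $j_e=0$. Set $\xi^i_e=x_{e,j_e}$. These caps have three properties.

\emph{Their total is small.} We have $\xi^i(S_i)\le(4\mu(S_i)+2h_i)/\tau\le6\,\OPT/\tau^2\le1$.

\emph{They are drawn often enough.} On $A'$ we have $j_e\le2^{j_e-1}<m_e/(4\mu_e)$, so $\sum_ej_e\le L$ by \eqref{eq:entropy}. Also $\lambda\mu_e\ge\lambda\eps/(2^{j_e+2}L)\ge2^{-j_e}$ on $A'$. Hence $\pi$ draws $\xi^i$ on $S_i$ with probability at least $e^{-\lambda}4^{-L}$, which is inverse polynomial in $k$.

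\emph{They lose little on $G_i$.} The elements of $A\setminus A'$ have total conditional mean at most $\eps$, by \eqref{eq:entropy}. Every other element of $S_i$ has $\xi^i_e\ge m_e/\tau$. Its conditional law is log-concave by (F4), so (F5) gives $\E[(X_e-\xi^i_e)_+\mid G_i]\le m_ee^{-1/\tau}\le\tau m_e$.

Consequently,
\[
\E\max_{i\text{ good}}Z^{\xi^i}(S_i)\ge\sum_{i\text{ good}}q_i\bigl((1-\tau)h_i-\eps\bigr)\ge(1-O(\tau))\OPT.
\]
Apply Proposition~\ref{prop:pool} to the good solutions, repeating one of them if there are fewer than $k$. The pool contains $k$ solutions of value $(1-O(\tau))\OPT$, and Lemma~\ref{lem:select-lc} finds such a portfolio. This proves part~(a) and completes the proof of Theorem~\ref{thm:main}.\qed

\appendix
\section{Useful Lemmas}

The first lemma is an application of Cram\'er's exponential tilting.

\begin{lemma}\label{lem:mgf}
Fix caps $\xi$ and sets $R,D$ with $\xi(R)\le2$, $\xi(D)\le1$ and $\xi_e\le\eps^2$ on $R\cup D$. Suppose $c_\theta(R)\ge c_\theta(D)-\eps$ for all $\theta\in[0,L/\eps]$. Then for every real $a$,
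\[
\E(Z^\xi(D)-a)_+\le\E(Z^\xi(R)+4\eps-a)_++\eta.
\]
\end{lemma}

\begin{proof}
Let $F$ denote the left side. Put $Y=Z^\xi(R)$, $\psi(\theta)=\ln\E e^{\theta Y}$ and $b=a-2\eps$. Under the product measure with density $e^{\theta Y-\psi(\theta)}$, the variable $Y$ has mean $\psi'(\theta)$ and variance $\psi''(\theta)\le\sum_{e\in R}\xi_e^2/4\le\eps^2/2$. From $x_+\le e^{\theta x}/(e\theta)$ and the hypothesis,
\begin{equation}\label{eq:chernoff}
F\le\frac{1}{e\theta}\,e^{\psi(\theta)-\theta(b+\eps)}\qquad(0<\theta\le L/\eps).
\end{equation}

Suppose first that $b\le\psi'(1/\eps)$. As $\psi'(1/\eps)\le\E Y+\eps/2$, the number $x=\E Y-a$ is at least $-5\eps/2$. The variable $Z^\xi(D)$ has mean at most $\E Y+\eps$ and standard deviation at most $\eps/2$. So
\[
F\le(x+\eps)_++\eps/2\le x+4\eps\le\E(Y+4\eps-a)_+.
\]

Suppose next that $b\ge\psi'(L/\eps)$. For $\theta=L/\eps$, convexity gives $\psi(\theta)\le\theta b$. Then \eqref{eq:chernoff} gives $F\le e^{-L}\le\eta$.

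Otherwise $b=\psi'(\theta)$ for some $\theta\in(1/\eps,L/\eps)$. By Chebyshev's inequality, the event $|Y-b|\le\eps$ has tilted probability at least $1/2$. Its true probability is therefore at least $\frac12e^{\psi(\theta)-\theta(b+\eps)}$. On this event $Y+4\eps-a\ge\eps$. Since $\eps/2\ge1/(e\theta)$, the claim follows from \eqref{eq:chernoff}.
\end{proof}

The second lemma follows the induction in the sunflower lemma of Erd\H{o}s and Rado~\cite{ER60}.

\begin{lemma}\label{lem:sparsify}
Suppose $Z_e\le u_e$ and $\Pr[Z_e\ge u_e-\eps\omega_e]\ge p_0$ for all $e$. For each integer $t\ge0$ and $\beta\in(0,1)$ there is a computable $N=N(t,\beta,p_0)$ with the following property. Every finite family of pairs $(B_i,a_i)$ with $|B_i|\le t$, $\omega(B_i)\le1$ and $a_i\in\mathbb R$ has a subfamily $I$ of size at most $N$ such that
\[
\Pr\Bigl[\max_{i\in I}(a_i+Z(B_i))\ge\max_i(a_i+Z(B_i))-\eps\Bigr]\ge1-\beta.
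\]
\end{lemma}

\begin{proof}
For $t=0$ keep the largest $a_i$. For $t>0$ choose $r$ with $(1-p_0^t)^r\le\beta/2$. Select up to $r$ pairs in turn. Each maximizes $a_i+u(B_i)$ among the unselected pairs whose sets are disjoint from all sets selected so far. Let $V$ be the union of the selected sets, so $|V|\le rt$.

If fewer than $r$ pairs were selected, every unselected set meets $V$. Otherwise, by independence, with probability at least $1-\beta/2$ some selected pair has $Z(B_i)\ge u(B_i)-\eps$. Its value is then at least that of every unselected pair disjoint from $V$, minus $\eps$.

For each $v\in V$, apply the induction hypothesis to the pairs $(B_i\setminus\{v\},a_i)$ with $v\in B_i$, using failure probability $\beta/(2rt)$. Adding the common term $Z_v$ does not affect comparisons among these pairs. Let $I$ consist of the selected pairs and all these subfamilies. Each pair is compared with $I$ only once, so the error stays $\eps$. A union bound finishes the proof.
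\end{proof}

\section{Hardness results and a matching algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
Let $t$ be large, and put $N=t^3$, $k=n=(2N)^t$ and $m=\lceil\sqrt n\rceil$. Then $t=\Theta(\log k/\log\log k)$. Each weight is $1$ with probability $2t/n$ and $0$ otherwise. Call the elements of weight $1$ active. Partition $E$ into $N$ equal blocks. Let $\I_0$ consist of all sets that can be covered by $d$ blocks and $dm$ further elements. Draw hidden sets $H_1,\dots,H_n$, each containing each element independently with probability $1/(2N)$. Let $\I$ consist of $\I_0$ and all subsets of hidden sets.

\emph{The hidden sets form a good portfolio.} With probability at least $1/2$ there are at least $t$ active elements. A given $t$-set lies in each $H_i$ independently with probability $1/n$. So the expectation of $\OPT$ over the hidden sets is at least $t(1-1/e)/2\ge t/4$.

\emph{Portfolios in $\I_0$ are poor.} The number of active elements in any $d$ blocks is at most $d$ plus the total number of active pairs that share a block. The latter has expectation at most $N(2t/N)^2=4/t$. A fixed set of $dm$ elements has at least $j$ active elements with probability at most $(2dmt/n)^j\le n^{-j/3}$. By a union bound, any $n^c$ members of $\I_0$ have value at most $d+3c+O(1)$.

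\emph{The oracle need not reveal the hidden sets.} Fix a vector $w\ge0$ and a hidden set $H$. Let $Q$ consist of the $m$ heaviest elements, and let $s$ be the least weight in $Q$. Let $P$ be a block maximizing $w(P\setminus Q)$. We claim that
\begin{equation}\label{eq:hide}
\Pr[w(H)>w(P\cup Q)]\le2e^{-m/2}.
\end{equation}
This is clear if $s=0$. Otherwise, $\Pr[|H\cap Q|>m/2]\le2^m(2N)^{-m/2}\le e^{-m/2}$, and outside this event $w(H\cap Q)\le w(Q)-sm/2$. The weights outside $Q$ are at most $s$, so
\[
\E e^{w(H\setminus Q)/s}\le\exp\Bigl(\frac{(e-1)\,w(E\setminus Q)}{2Ns}\Bigr)\le e^{w(P\setminus Q)/s}.
\]
Thus $w(H\setminus Q)\le w(P\setminus Q)+sm/2$ except with probability $e^{-m/2}$. This proves \eqref{eq:hide}.

For a query with $d$ objectives, the union of the $d$ sets $P\cup Q$ belongs to $\I_0$. Except with probability $2dne^{-m/2}$, it is at least as good as every hidden set in every objective. In that case any valid answer for $\I_0$ is valid for $\I$. Fix an oracle for $\I_0$, and let the oracle for $\I$ give the same answer whenever that answer is valid.

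The queries that the algorithm makes on $\I_0$ are independent of the hidden sets. So with probability at least $1-2dn^{c+1}e^{-m/2}$, it behaves on $\I$ as it does on $\I_0$ and outputs only members of $\I_0$. No portfolio has value above $\E X(E)=2t$. Hence its expected value is $O(c+d)$, while the expected optimum is at least $t/4$. Some choice of hidden sets gives the claimed ratio.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
We split the weights at a threshold, as is standard for expected maxima (see, e.g.,~\cite{Liu26}). Let $S_0$ maximize $\mu(S)$ within a factor $2$, so that $\OPT\le2k\mu(S_0)$. We may assume $\mu(S_0)>0$. For each $t=2^j\mu(S_0)$ with $1\le2^j\le8k$, put $w^t_e=\E(X_e-t)_+$. Choose $k$ solutions in turn, each maximizing the uncovered $w^t$-weight within a factor $2$. Let $a_t$ be the $w^t$-weight of their union. By the usual analysis of greedy coverage, no union of $k$ solutions has weight above $a_t/(1-e^{-1/2})\le3a_t$.

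This portfolio has value at least $\min\{a_t,t\}/2$. To see this, consider the probability that some covered element has weight above $t$. If it is at least $1/2$, the value is at least $t/2$. Otherwise the value is at least
\[
\sum_{e\text{ covered}}w^t_e\,\Pr[\text{all other covered weights are at most }t]\ge a_t/2.
\]

Let $V$ be the largest of $\mu(S_0)$ and the numbers $\min\{a_t,t\}/2$, and output the corresponding portfolio. Since $V\le\OPT\le2k\mu(S_0)$, one of the thresholds satisfies $2V<t\le4V$. For this threshold $a_t\le2V$, so the excess weights $(X_e-t)_+$ contribute at most $6V$ to $\OPT$.

For any $S\in\I$, the variable $Y_S=\sum_{e\in S}\min\{X_e,t\}/t$ is a sum of independent variables in $[0,1]$ with mean at most $1$. Hence $\E e^{sY_S}\le\exp(e^s)$ for $s>0$. Taking $s=\ln\ln k$, the expected maximum of any $k$ such variables is at most $(\ln k+e^s)/s=2\ln k/\ln\ln k$. Altogether,
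\[
\OPT\le\Bigl(6+\frac{8\ln k}{\ln\ln k}\Bigr)V.\qedhere
\]
\end{proof}

\end{document}
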